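# A Short Proof of the Minimax Rate of Adaptation Under Partial Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study confidence intervals for the value at a point of a multivariate Hölder regression function that is nondecreasing along a convex cone. Kwon and Kwon (2020) determined the minimax rate of adaptation in this model by finding the exact almost sure asymptotics of the ordered moduli of continuity. We give a shorter proof of their theorem, for every norm and every closed convex cone that contains no line, with the same limiting constant. The modulus is the root of a scalar equation, and this root is monotone in the sample size. One change of variables and one variance bound then give its limit. The proof does not need their condition on the domain. The bounds on minimax expected length follow directly, without the general theory of adaptive confidence intervals.

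## 1. Introduction

This paper concerns inference on $f(0)$ in the regression model
$$
y_i=f(x_i)+e_i,\qquad e_i\sim N(0,1)\ \text{independently},
$$
where $x_i\in\mathbb R^k$ and $f$ is Hölder continuous. A confidence interval (CI) is required to cover over a class with exponent $\gamma_2$, and one would like it to be short when $f$ has a larger exponent $\gamma_1$. Smoothness alone allows no improvement in the rate (Low, 1997), but monotonicity does.

Kwon and Kwon (2020), henceforth KK, found the size of the improvement. If $f$ is nondecreasing along a cone that contains no line and spans $m$ dimensions, the best expected length over the smoother class has order $n^{-r}$, where
$$
r=\Big(2+\frac m{\gamma_1}+\frac{k-m}{\gamma_2}\Big)^{-1}.\tag{1}
$$
Monotonicity in $m$ of the coordinates is a special case. Their main result, Theorems 4.1 and 4.2, gives the almost sure limit of $n^r$ times each ordered modulus of continuity. Their Corollary 4.2 converts this into bounds on expected length. (Numbers refer to the revised arXiv version, which treats cones.)

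We prove these three results from first principles. The least favorable functions and the rescaling that we use are those of KK. The argument around them is simplified in three ways.

First, KK obtain almost sure convergence from a lemma on local sums, proved with Bernstein's inequality. We use the fact that an additional observation can only lower the modulus. It is therefore enough to treat the sample sizes $n\approx j^{1/r}$, $j=1,2,\dots$, and at these sizes the relevant variance is $O(j^{-2})$.

Second, KK solve the inverse modulus problem on the whole domain and in both orders, under a condition on the shape of the domain. They compute the limit orthant by orthant for coordinates, and again for cones. We need one termwise comparison near the origin and one integral. The domain condition plays no role.

Third, KK pass from the moduli to expected length through a separating hyperplane argument and a construction of Cai and Low (2004). We read both bounds off the equation that defines the modulus.

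KK also treat boundary points, larger coverage classes, calibration and unknown variances. We do not revisit those results.

**Related literature.** Donoho (1994) related CIs for linear functionals to the modulus of continuity, and Cai and Low (2004) developed the corresponding theory of adaptation. Armstrong and Kolesár (2018) derived the optimal one-sided CIs. The interval in Section 4 is the instance of their construction computed in Corollary 5.1 of KK. Our lower bound on length uses the identity of Pratt (1961).

The envelopes in Lemma 3.1 are those of KK. Beliakov (2005) gives related envelopes for monotone Lipschitz functions, and the one-sided inequality by which we verify them is standard for asymmetric norms (Cobzaş, 2010). Combining variance bounds along a subsequence with monotonicity is a classical route to the strong law of large numbers; see Etemadi (1981). We know of no proof of the theorem of KK other than their own.

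**Outline.** Section 2 sets up the model. Section 3 solves the modulus problem and states the rate. Section 4 gives a CI that attains it. The Appendix contains the two proofs that are not given in the text.

## 2. Regression Model and Parameter Spaces

Let $\|\cdot\|$ be any norm on $\mathbb R^k$, and write $d(x,A)=\inf_{z\in A}\|x-z\|$. Let $K$ be a closed convex cone with $K\cap(-K)=\{0\}$. Its linear span is $S$, the dimension of $S$ is $m$, and $S^\perp$ is the Euclidean orthogonal complement. Integrals over these subspaces are with respect to their Lebesgue measures, with unit mass on a space of dimension zero.

For a domain $\mathcal D\subset\mathbb R^k$, let $\Lambda_K(\gamma,C)$ consist of the functions $f:\mathcal D\to\mathbb R$ such that, for all $x,z\in\mathcal D$,
$$
|f(x)-f(z)|\le C\|x-z\|^\gamma,\qquad\text{and}\qquad f(x)\le f(z)\ \text{ if } z-x\in K.
$$
This class is closed under adding constants and under taking the maximum of two members. We fix $0<\gamma_2\le\gamma_1\le1$ and $C_1,C_2>0$, put $\mathcal F_j=\Lambda_K(\gamma_j,C_j)$, and suppose that $\mathcal F_1\subseteq\mathcal F_2$. The following condition on the design is in force throughout.

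**Assumption 2.1.** The sequence $\{x_i\}$ is a realization of i.i.d. random vectors $\{X_i\}$ whose support lies in $\mathcal D$ and has $0$ in its interior. Their density $p_X$ is continuous and positive at $0$.

The ordered modulus of continuity is
$$
\omega(\delta,\mathcal F,\mathcal G)=\sup\Big\{g(0)-f(0):\ f\in\mathcal F,\ g\in\mathcal G,\ \sum_{i=1}^n\big(g(x_i)-f(x_i)\big)^2\le\delta^2\Big\}.
$$
Fix $0<\alpha<1/2$. Write $\mathbf P_f$ and $\mathbf E_f$ for probability and expectation given the design, $\mu$ for Lebesgue measure on $\mathbb R$, and $z_q=\Phi^{-1}(q)$ for the standard normal quantile. The minimax expected length is
$$
L_n^*=\inf_{CI}\ \sup_{f\in\mathcal F_1}\mathbf E_f\,\mu(CI),
$$
where the infimum runs over CIs with $\mathbf P_f(f(0)\in CI)\ge1-\alpha$ for all $f\in\mathcal F_2$.

One symmetry halves the work. The map $f\mapsto-f$ takes $\Lambda_K(\gamma,C)$ onto $\Lambda_{-K}(\gamma,C)$, and
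$$
\omega(\delta,\mathcal F_2,\mathcal F_1)=\omega(\delta,-\mathcal F_1,-\mathcal F_2).\tag{2}
$$
Reversing the order of the classes thus amounts to replacing $K$ by $-K$.

## 3. Adaptation at a Point

### 3.1. The Modulus Problem

Let
$$
\rho(x)=d(x,-K)=\min_{h\in K}\|x+h\|,
$$
so that $\rho(-x)=d(x,K)$. Because $K$ is a closed convex cone, $\rho$ is subadditive, positively homogeneous, at most $\|\cdot\|$, and zero exactly on $-K$. Because $K\cap(-K)=\{0\}$, it follows that
$$
x\mapsto\rho(x)+\rho(-x)\quad\text{is a norm.}\tag{3}
$$
Define
$$
g_1(x)=C_1\rho(x)^{\gamma_1},\qquad g_2(x)=C_2\rho(-x)^{\gamma_2},\qquad a=g_1+g_2 .
$$
Fix a closed $\|\cdot\|$-ball $B\subseteq\mathcal D$ of positive radius centered at $0$. By (3) and the equivalence of norms, there is $b_0>0$ such that $a(x)<b_0$ implies $x\in B$.

**Lemma 3.1.** *(i) We have $g_1\in\mathcal F_1$ and $-g_2\in\mathcal F_2$. (ii) If $x\in B$, $f_1\in\mathcal F_1$ and $f_2\in\mathcal F_2$, then*
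$$
f_1(x)-f_1(0)\le g_1(x)\qquad\text{and}\qquad f_2(x)-f_2(0)\ge-g_2(x).
$$

*Proof.* (i) Powers with exponent in $(0,1]$ preserve subadditivity, so
$$
g_1(x)-g_1(z)\le C_1\rho(x-z)^{\gamma_1},\qquad g_2(z)-g_2(x)\le C_2\rho(x-z)^{\gamma_2}.
$$
The right-hand sides are at most $C_j\|x-z\|^{\gamma_j}$, and they vanish when $z-x\in K$.

(ii) Take $h\in K$ with $\|x+h\|=\rho(x)\le\|x\|$. Then $x+h\in B$, and $f_1(x)\le f_1(x+h)\le f_1(0)+g_1(x)$. Taking $h'\in K$ with $\|x-h'\|=\rho(-x)$ gives $f_2(x)\ge f_2(x-h')\ge f_2(0)-g_2(x)$ in the same way. ∎

With $t_+=\max\{t,0\}$, let
$$
H_n(b)=\sum_{i=1}^n\big(b-a(x_i)\big)_+^2 .
$$
This continuous function is zero up to $\min_i a(x_i)$ and then increases strictly to infinity. For $\delta>0$, let $b_n(\delta)$ be the unique root of $H_n(b)=\delta^2$.

**Proposition 3.1.** *If $b_n(\delta)\le b_0$, then $\omega(\delta,\mathcal F_1,\mathcal F_2)=b_n(\delta)$.*

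*Proof.* For $b\ge0$, put $f^b=\max\{g_1,b-g_2\}$. Lemma 3.1(i) and $\mathcal F_1\subseteq\mathcal F_2$ give
$$
f^b\in\mathcal F_2,\qquad f^b(0)=b,\qquad g_1(0)=0,\qquad \sum_{i=1}^n\big(f^b(x_i)-g_1(x_i)\big)^2=H_n(b).\tag{4}
$$
Now take $b=b_n(\delta)$. By (4), the modulus is at least $b$.

Suppose that $f_1\in\mathcal F_1$ and $f_2\in\mathcal F_2$ satisfy $f_2(0)-f_1(0)>b$. Every $x_i$ with $a(x_i)<b$ lies in $B$, and there Lemma 3.1(ii) gives $f_2(x_i)-f_1(x_i)>b-a(x_i)>0$. At least one such point exists, since $\delta>0$. Hence $\sum_i(f_2(x_i)-f_1(x_i))^2>H_n(b)=\delta^2$, and the pair is infeasible. ∎

### 3.2. The Rate of Adaptation

Define
$$
c_K=\begin{cases}
\displaystyle\int_K\int_{S^\perp}\big(1-C_1d(u,-K)^{\gamma_1}-C_2d(v,S)^{\gamma_2}\big)_+^2\,dv\,du&\text{if }\gamma_1>\gamma_2,\\[3mm]
\displaystyle\int_{\mathbb R^k}\big(1-C_1d(x,-K)^{\gamma_1}-C_2d(x,K)^{\gamma_1}\big)_+^2\,dx&\text{if }\gamma_1=\gamma_2,
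\end{cases}
$$
and put $c^*=p_X(0)c_K$. Recall $r$ from (1). The next theorem is Theorem 4.1 of KK without its domain condition. It is proved in Appendix A.

**Theorem 3.1.** *The constant $c^*$ is positive and finite. For almost every realization of the design, and simultaneously for all $\delta>0$,*
$$
\lim_{n\to\infty}n^r\omega(\delta,\mathcal F_1,\mathcal F_2)=\lim_{n\to\infty}n^r\omega(\delta,\mathcal F_2,\mathcal F_1)=\big(\delta^2/c^*\big)^r .
$$

For monotonicity in the coordinates in $\mathcal V\subseteq\{1,\dots,k\}$, take the cone generated by the corresponding standard basis vectors. Then $m=|\mathcal V|$, and we obtain Theorem 4.2 of KK, with both of its constants equal to $c^*$. For example, let $k=2$, $\mathcal V=\{1\}$, $(\gamma_1,\gamma_2)=(1,1/2)$ and $C_1=C_2=1$, with the Euclidean norm. Then
$$
r=\frac15,\qquad c_K=\int_0^1\!\int_{\mathbb R}\big(1-u-|v|^{1/2}\big)_+^2\,dv\,du=\frac1{15},
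$$
in agreement with their value.

**Remark 3.1.** KK assume that, for every $x\in\mathcal D$, the points $x+h$ and $x-h'$ in the proof of Lemma 3.1 can be chosen in $\mathcal D$. This can fail for a square. With the Euclidean norm, $\mathcal D=[-1,1]^2$ and $K$ the ray through $(2,1)$, the point $x=(-1,1)$ has $x+h=(-3/5,6/5)$. Theorem 3.1 covers such cases. Its proof also uses only pairwise independence of the $X_i$.

The theorem has the following consequence for CIs, proved in Appendix B.

**Corollary 3.1.** *For almost every realization of the design,*
$$
\frac12\Big(\frac{z_{1-\alpha}^2}{c^*}\Big)^r\le\liminf_{n\to\infty}n^rL_n^*\le\limsup_{n\to\infty}n^rL_n^*\le\Big(2+\frac1{z_{1-\alpha/2}}\Big)\Big(\frac{z_{1-\alpha/2}^2}{c^*}\Big)^r .
$$

This implies Corollary 4.2 of KK, in which the two factors are $1/2-\alpha$ and $4+9/z_{1-\alpha/2}$. An upper factor close to $2$ is also available from the argument for their Theorem 3.1.

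## 4. A CI That Attains the Rate

Let $z=z_{1-\alpha/2}$ and $b=b_n(z)$. Put $w_i=(b-a(x_i))_+$ and $W=\sum_iw_i$, so that $\sum_iw_i^2=z^2$. The upper end of the CI is
$$
\hat c^{\,u}=\frac1W\Big(\sum_{i=1}^nw_i\big(y_i+g_2(x_i)\big)+z^2\Big).
$$

**Proposition 4.1.** *Suppose that $b\le b_0$. Then $\mathbf P_f(\hat c^{\,u}<f(0))\le\alpha/2$ for all $f\in\mathcal F_2$, and $\mathbf E_f(\hat c^{\,u}-f(0))_+\le(1+\frac1{2z})\,b$ for all $f\in\mathcal F_1$.*

*Proof.* The variable $Z=\sum_iw_ie_i/z$ is standard normal, and
$$
W\big(\hat c^{\,u}-f(0)\big)=\sum_iw_i\big(f(x_i)-f(0)+g_2(x_i)\big)+z^2+zZ .
$$
Only points of $B$ have positive weight, so Lemma 3.1(ii) applies to each term of the sum.

If $f\in\mathcal F_2$, the sum is nonnegative. Then $\hat c^{\,u}<f(0)$ requires $Z<-z$, which has probability $\alpha/2$.

If $f\in\mathcal F_1$, the sum is at most $\sum_iw_ia(x_i)=\sum_iw_i(b-w_i)=bW-z^2$. Hence $\hat c^{\,u}-f(0)\le b+zZ/W$. Since $w_i\le b$, we have $z^2\le bW$, that is, $z/W\le b/z$. The claim follows from $\mathbf EZ_+<1/2$. ∎

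For the lower end $\hat c^{\,\ell}$, apply the same construction to the data $-y_i$ and the cone $-K$, and change the sign of the result. The CI is $[\hat c^{\,\ell},\max\{\hat c^{\,\ell},\hat c^{\,u}\}]$.

**Remark 4.1.** To adapt to finitely many classes $\mathcal F_1,\dots,\mathcal F_J$ contained in a roughest class $\mathcal F_J$, compute both ends for each pair $(\mathcal F_j,\mathcal F_J)$ at level $\alpha/J$. Keep the largest lower end and the smallest upper end. The union bound preserves coverage, and the result is no longer than any of the $J$ intervals. It therefore attains the rate for every $j$.

## Appendix A. Proof of Theorem 3.1

**Step 1: The mean.** We show that $0<c^*<\infty$ and that
$$
b^{-1/r}\,\mathbf E\big(b-a(X_1)\big)_+^2\to c^*\qquad\text{as }b\downarrow0.\tag{5}
$$
For $0<b\le1$, let $\varepsilon=b^{1/\gamma_2-1/\gamma_1}\le1$. Substitute $x=b^{1/\gamma_1}s$, where $s=u+\varepsilon v$ with $u\in S$ and $v\in S^\perp$. The Jacobian is $b^{m/\gamma_1+(k-m)/\gamma_2}=b^{1/r-2}$, so the left-hand side of (5) equals
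$$
\int_S\int_{S^\perp}\Big(1-C_1\rho(s)^{\gamma_1}-C_2\big(d(s,K)/\varepsilon\big)^{\gamma_2}\Big)_+^2\,p_X\big(b^{1/\gamma_1}s\big)\,dv\,du.\tag{6}
$$
Since $K\subseteq S$,
$$
d(s,K)/\varepsilon\ \ge\ d(s,S)/\varepsilon\ =\ d(v,S).\tag{7}
$$

Where the integrand of (6) is positive, $\rho(s)$ and $d(s,K)/\varepsilon$ are bounded by a constant that does not depend on $b$. This bounds $s$, by (3). It bounds $v$, by (7), because $d(\cdot,S)$ is a norm on $S^\perp$. It therefore bounds $u=s-\varepsilon v$. The integrand thus vanishes outside a fixed bounded set. On that set the first factor is at most $1$ and the second tends uniformly to $p_X(0)$. By bounded convergence, it remains to find the limit of the first factor almost everywhere.

If $\gamma_1=\gamma_2$, then $\varepsilon=1$, the first factor does not depend on $b$, and its integral is $c_K$.

If $\gamma_1>\gamma_2$, then $\varepsilon\to0$ and $\rho(s)\to\rho(u)$. There are two cases for the remaining term.

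- If $u\notin K$, then $d(s,K)\to d(u,K)>0$, so $d(s,K)/\varepsilon\to\infty$.
- If $u$ is interior to $K$ relative to $S$, let $v'\in S$ be a nearest point to $v$. For small $\varepsilon$ we have $u+\varepsilon v'\in K$, so $d(s,K)\le\varepsilon\|v-v'\|=\varepsilon\,d(v,S)$. Equality then holds in (7).

The boundary of the convex set $K$ is null in $S$. Hence the first factor converges almost everywhere to $\mathbf 1\{u\in K\}\,(1-C_1\rho(u)^{\gamma_1}-C_2d(v,S)^{\gamma_2})_+^2$, whose integral is $c_K$.

This proves (5) and shows that $c_K$ is finite. It is positive because the integrand in its definition is continuous and equals $1$ at the origin, and the cone $K$ has nonempty interior in $S$.

**Step 2: A subsequence.** Let $n_j=\lceil j^{1/r}\rceil$. Fix $\beta>0$ and put $T_j=H_{n_j}(\beta/j)$. By (5), $\mathbf ET_j\to c^*\beta^{1/r}$. The summands of $T_j$ are independent and lie in $[0,(\beta/j)^2]$, so
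$$
\operatorname{Var}T_j\le(\beta/j)^2\,\mathbf ET_j=O(j^{-2}).
$$
Thus $\sum_j(T_j-\mathbf ET_j)^2$ has finite mean, and its terms tend to zero almost surely. Outside a single null set, we therefore have
$$
H_{n_j}(\beta/j)\to c^*\beta^{1/r}\qquad\text{for every rational }\beta>0.
$$

Fix a design outside this null set and any $\delta>0$. Take rationals $0<\beta'<(\delta^2/c^*)^r<\beta''$. For large $j$,
$$
H_{n_j}(\beta'/j)<\delta^2<H_{n_j}(\beta''/j),
$$
so $\beta'<j\,b_{n_j}(\delta)<\beta''$. Hence $j\,b_{n_j}(\delta)\to(\delta^2/c^*)^r$.

**Step 3: All sample sizes.** Since $H_n$ is nondecreasing in $n$, the root $b_n(\delta)$ is nonincreasing in $n$. With $j=\lfloor n^r\rfloor$ we have $n_j\le n\le n_{j+1}$, and so
$$
j\,b_{n_{j+1}}(\delta)\le n^rb_n(\delta)\le(j+1)\,b_{n_j}(\delta).
$$
It follows that
$$
n^rb_n(\delta)\to(\delta^2/c^*)^r.\tag{8}
$$
In particular $b_n(\delta)\le b_0$ for large $n$, and Proposition 3.1 gives the limit for $\omega(\delta,\mathcal F_1,\mathcal F_2)$. The other limit follows from (2), since a reflection in the defining integral shows that $c_{-K}=c_K$. ∎

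## Appendix B. Proof of Corollary 3.1

Fix a design for which (8) holds for both $K$ and $-K$.

For large $n$, Proposition 4.1 applies to both ends of the CI of Section 4, which then has coverage at least $1-\alpha$ over $\mathcal F_2$. Its length is at most $(\hat c^{\,u}-f(0))_++(f(0)-\hat c^{\,\ell})_+$. The upper bound follows from Proposition 4.1 and (8).

For the lower bound we use the Neyman–Pearson lemma in this form: an event of probability at least $1-\alpha$ under $N(\theta',I_n)$ has probability at least $\Phi(z_{1-\alpha}-\|\theta-\theta'\|_2)$ under $N(\theta,I_n)$.

Take any CI with coverage at least $1-\alpha$ over $\mathcal F_2$, and let $0\le b\le b_n(z_{1-\alpha})$. By (4), the event $\{b\in CI\}$ has probability at least $1-\alpha$ under $f^b$. Also by (4), the mean vectors under $f^b$ and $g_1$ are at Euclidean distance $H_n(b)^{1/2}\le z_{1-\alpha}$. Hence $\mathbf P_{g_1}(b\in CI)\ge1/2$, and Tonelli's theorem gives
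$$
\mathbf E_{g_1}\mu(CI)=\int_{\mathbb R}\mathbf P_{g_1}(b\in CI)\,db\ \ge\ \tfrac12\,b_n(z_{1-\alpha}).
$$
Since $g_1\in\mathcal F_1$, the lower bound follows from (8). ∎
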